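\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm \alph{enumi})}}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Stable}{Stable}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\drl}{\mathrm{drl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\claim}[1]{\medskip\noindent{\it Claim #1.}}
\newcommand{\pclaim}[1]{\smallskip{\it Proof of Claim #1.}}

\title{Generic Initial Ideals, Distractions\\ and Term Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

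\begin{document}
\maketitle

\begin{abstract}
Bigatti, Conca and Robbiano proved that a strongly stable ideal is the
{\tt DegRevLex}-generic initial ideal of each of its distractions. We find
the exact form of their theorem for an arbitrary term ordering $\sigma$:
a monomial ideal is the $\sigma$-generic initial ideal of all its
distractions if and only if it satisfies an explicit combinatorial
condition, which we call $\sigma$-stability. The main result,
Theorem~\ref{main}, holds in every characteristic and also covers Murai's
stable operators. It determines, for every $\sigma$, the shifted complexes
fixed by symmetric shifting. We also extend the {\tt DegRevLex} statement
to arbitrary polarizations, and show that this extension fails for
general~$\sigma$.
\end{abstract}

\section*{Introduction}

\begin{flushright}
\small\it Perhaps it is the very simplicity of the thing\\
which puts you at fault.

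\rm E. A. Poe, The Purloined Letter
\end{flushright}

Our starting point is a counterexample. Bigatti, Conca and Robbiano
\cite[Theorems 4.2 and 4.3]{BCR} proved that
$$\gin_{\drl}\big(D_{\cL}(I)\big)=I$$
for every strongly stable ideal $I$ and every distraction matrix $\cL$,
where $\drl$ stands for {\tt DegRevLex}. They also found, by computer,
that the ideal $(x^5,x^4y,x^4z,x^3y^2,x^2y^3)$ is not recovered from its
classic distraction when {\tt DegRevLex} is replaced by a quite similar
ordering. What is wrong with that ideal? And which ideals are recovered by
a given term ordering $\sigma$?

The answer is known at the two extremes. For {\tt DegRevLex}, Murai
\cite[Theorem 1.6]{M} proved the analogous equality for all {\it stable
operators}, a class which includes the standard polarization and the
squarefree operator of algebraic shifting. For {\tt DegLex}, the work of
Pardue \cite[Proposition 30]{P} shows that only lex-segment ideals are
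recovered from a generic distraction. The situation in shifting theory is
parallel. Symmetric shifting with respect to {\tt DegRevLex} fixes every
shifted complex \cite{AHH}, and Kalai \cite[Problem 5]{K} asked whether
this remains true for other term orderings. Babson, Novik and Thomas
\cite{BNT} showed that it does not, and classified the complexes which are
fixed in the case of {\tt DegLex}.

Here we treat all term orderings at once. Write power products with their
indices in weakly increasing order. We call a monomial ideal $I$
{\it $\sigma$-stable}\/ if $x_{j_1}\cdots x_{j_d}\in I$ whenever
$x_{i_1}\cdots x_{i_d}\in I$ and
$$x_{j_1}\cdots x_{j_r}\ \ge_\sigma\ x_{i_1}\cdots x_{i_r}
\qquad\hbox{for } r=1,\dots,d.$$
For {\tt DegRevLex} these are the strongly stable ideals, and for
{\tt DegLex} they are the lex-segment ideals. Theorem~\ref{distr} says
that, for every monomial ideal $I$ over any infinite field,
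$$\gin_\sigma\big(D_{\cL}(I)\big)=I \ \hbox{ for every } \cL
\quad\Longleftrightarrow\quad I \hbox{ is $\sigma$-stable.}$$

The Main Theorem~\ref{main} is stronger in two respects. It applies to
every operator on strongly stable ideals which preserves inclusions,
Hilbert functions and depth. Moreover, the necessity of $\sigma$-stability
does not require a generic distraction: any single operator which turns $I$
into a radical ideal is enough. For this reason we can answer Kalai's
question for every term ordering and every shifted complex
(Corollary~\ref{shift}). We do not compute the generic initial ideal in the
cases where it differs from $I$.

Sections 1, 2 and 3 contain the tools, and Section 4 the main results.
Sufficiency is proved by applying the intersection argument of \cite{BCR}
to ideals built from $\sigma$-segments, in the spirit of \cite{CS} and
\cite{L}. Necessity rests on Proposition~\ref{key}, where the coordinate
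hyperplanes are moved, one at a time, through a prescribed point.

Finally, a strongly stable ideal usually has many polarizations (see
\cite{AFL}), and they need not come with an operator defined on other
ideals. In Section~5 we prove that {\tt DegRevLex} recovers the ideal from
all of them. An example shows that for other orderings an operator is
really needed.

\section{Preliminaries}

Throughout, $K$ is an infinite field of any characteristic and
$P=K[x_1,\dots,x_n]$ is standard graded. Term orderings are
degree-compatible and satisfy $x_1>\dots>x_n$. We put
$R_k=K[x_1,\dots,x_k]$, and say that an ideal is {\bf generated in} $R_k$
if it has a system of generators in $R_k$. If $J$ is a homogeneous ideal,
$J_{\le d}$ is the ideal generated by its forms of degree at most $d$.
The ideal $\gin_\sigma(J)$ is $\init_\sigma(g(J))$ for a generic
$g\in\GL(n,K)$. To include the unit ideal in our statements, we regard
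every sequence as regular on the zero module.

We use two standard facts about a homogeneous ideal $J$. First, being a
regular sequence on $P/J$ is an open condition on $r$-tuples of independent
linear forms. It depends only on their span, and it holds generically if
$\depth(P/J)\ge r$. Second, if $x_{k+1},\dots,x_n$ is regular on $P/J$,
then $\init_{\drl}(J)$ is generated in $R_k$. This is due to Bayer and
Stillman, see \cite[Theorem 15.13]{E}.

\begin{definition}
Let $w=x_{i_1}\cdots x_{i_d}$ with $i_1\le\dots\le i_d$. For $0\le r\le d$,
the power product $w[r]=x_{i_1}\cdots x_{i_r}$ is called a {\bf prefix} of
$w$. An {\bf elementary move} replaces a factor $x_j$ of $w$ by $x_i$ with
$i\le j$. A monomial ideal is {\bf strongly stable} if it is closed under
elementary moves. It is enough to check this on its minimal generators.
\end{definition}

\begin{lemma}\label{ss}
Let $I$ be a strongly stable ideal and let $1\le k\le n$.
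\begin{enumerate}
\item Every power product in $I$ has a prefix which is a minimal generator
of $I$.
\item The ideal $I:x_k^\infty$ is strongly stable. It is generated by the
power products obtained by setting $x_k=\dots=x_n=1$ in the minimal
generators of $I$.
\item If $I=I_{\le d}$, then every power product $w\in R_k$ of degree $d$
which lies in $I:x_k^\infty$ lies in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is the decomposition of Eliahou and Kervaire \cite{EK}. Let $I'$ be
generated by the power products described in b). Strong stability gives
$I'\subseteq I:x_k^\infty$, while $I\subseteq I'$ gives
$I:x_k^\infty\subseteq I':x_k^\infty=I'$. An elementary move on $w$ is also
one on $wx_k^j$, so this ideal is strongly stable. For c), let
$wx_k^j\in I$. The prefix provided by a) has degree at most $d$, hence it
divides $w$.
\end{proof}

\begin{lemma}\label{semi}{\bf (Initial Ideals in a Family)}\\
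Let $I$ be a monomial ideal generated in degrees at most $e$, and let $X$
be a non-empty open subset of an affine space. Let $(J_x)_{x\in X}$ be
ideals with the Hilbert function of $I$, generated by finitely many forms
whose coefficients are polynomials in $x$. Let $\Omega$ be the set of those
$x$ for which the power products outside $I$ are a basis of $P/J_x$ in
degrees at most $e$.
\begin{enumerate}
\item The set $\Omega$ is open. For $x\in\Omega$ and a power product
$t\in I$ of degree at most $e$, there is a unique form $f_{t,x}\in J_x$ of
that degree such that $f_{t,x}-t$ is supported outside $I$. Its
coefficients are regular functions on~$\Omega$.
\item If $\init_\sigma(J_x)=I$ on a dense subset of $X$, then
$\init_\sigma(f_{t,x})=t$ and $\init_\sigma(J_x)=I$ for every
$x\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x\in\Omega$ exactly when the projections $(J_x)_d\to I_d$ along
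the power products outside $I$ are surjective, hence bijective, for
$d\le e$. So a) follows from Cramer's rule. In b), the coefficient in
$f_{t,x}$ of a power product bigger than $t$ vanishes on a dense subset of
$\Omega$, hence on $\Omega$. Thus $I\subseteq\init_\sigma(J_x)$, and the
two ideals have the same Hilbert function.
\end{proof}

\section{Distraction Operators}

We first recall what is needed from \cite{BCR}. An {\bf $N$-distraction
matrix} is an array $\cL=(L_{ij}\mid 1\le i\le n,\ j\ge1)$ of linear forms
such that each row is constant from column $N$ on, and every choice of one
entry from each row is a basis of $P_1$. These matrices form an open subset
of an affine space. The matrix is {\bf sufficiently generic} if
$L_{1j_1},\dots,L_{kj_k},x_{k+1},\dots,x_n$ is a basis of $P_1$ for all
$k,j_1,\dots,j_k$. The {\bf distraction} $D_{\cL}$ is the $K$-linear map
given by
$$D_{\cL}(x_1^{a_1}\cdots x_n^{a_n})=\prod_{i=1}^n\prod_{j=1}^{a_i}L_{ij}.$$

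\begin{proposition}\label{bcr}{\bf (Bigatti--Conca--Robbiano)}\\
Let $I$ be a monomial ideal and $\cL$ an $N$-distraction matrix.
\begin{enumerate}
\item The space $D_{\cL}(I)$ is an ideal, generated by the distractions of
the minimal generators of $I$, and it has the graded Betti numbers of $I$.
\item We have $gD_{\cL}=D_{g\cL}$ for $g\in\GL(n,K)$, and $g\cL$ is
sufficiently generic if $g$ is generic.
\item If $\depth(P/I)>0$, the ideal $I$ is generated in degrees less than
$N$, and $\cL$ is generic, then $D_{\cL}(I)$ is radical.
\item If $I$ is strongly stable and $\cL$ is sufficiently generic, then
$\init_{\drl}(D_{\cL}(I))=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
See, in this order, Corollaries 2.10 and 2.20, Proposition 2.8,
Proposition 2.26, and Theorem 4.2 of \cite{BCR}. In c), the irreducible
components of $I$ have height less than $n$ and exponents less than $N$, so
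a generic $\cL$ is radical for $I$ in the sense of that paper.
\end{proof}

Only three properties of distractions enter the proof of the Main Theorem.

\begin{definition}
Let $\cS_e$ be the finite set of strongly stable ideals of $P$ generated in
degrees at most $e$, including $(0)$ and $P$. A {\bf distraction operator}
is a map $D$ from $\cS_e$ to the homogeneous ideals of $P$ such that
\begin{enumerate}
\item $I\subseteq I'$ implies $D(I)\subseteq D(I')$,
\item $D(I)$ and $I$ have the same Hilbert function,
\item $\depth(P/D(I))\ge\depth(P/I)$.
\end{enumerate}
We say that $D$ is {\bf in good position} if $\init_{\drl}(D(I))=I$ for all
$I\in\cS_e$.
\end{definition}

By Proposition~\ref{bcr}, every $D_{\cL}$ is a distraction operator, and it
is in good position if $\cL$ is sufficiently generic. If $D$ is a
distraction operator, so is $gD$ for every $g\in\GL(n,K)$.

The definition is modelled on Murai's stable operators, and the next lemma
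is the inductive step in the proof of \cite[Theorem 1.6]{M}. We reprove it
because we shall need it in coordinates which are not generic.

\begin{lemma}\label{step}
Let $D$ be a distraction operator and $1\le k\le n$. Assume that
$\init_{\drl}(D(I'))=I'$ for every $I'\in\cS_e$ generated in $R_{k-1}$. If
$I\in\cS_e$ is generated in $R_k$ and $x_{k+1},\dots,x_n$ is regular on
$P/D(I)$, then $\init_{\drl}(D(I))=I$.
\end{lemma}

\begin{proof}
Let $w$ be a minimal generator of $\init_{\drl}(D(I))$, say of degree $d$.
Then $w\in R_k$. The ideals $D(I_{\le d})\subseteq D(I)$ agree in degree
$d$, as their dimensions show. The ideal $I'=I_{\le d}:x_k^\infty$ belongs
to $\cS_e$ and is generated in $R_{k-1}$. Hence
$$w\in\init_{\drl}(D(I_{\le d}))\subseteq\init_{\drl}(D(I'))=I',$$
and $w\in I$ by Lemma~\ref{ss}.c. So $\init_{\drl}(D(I))\subseteq I$, and
the Hilbert functions force equality.
\end{proof}

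For $g\in\GL(n,K)$ we write $\ell_i=g^{-1}(x_i)$, and consider the
condition
\begin{itemize}
\item[$(*_j)$] the sequence $\ell_{j+1},\dots,\ell_n$ is regular on
$P/D(I)$ for every $I\in\cS_e$ which is generated in $R_j$.
\end{itemize}
All these modules have depth at least $n-j$, so $(*_j)$ defines a non-empty
open subset of $\GL(n,K)$. The only ideals generated in $R_0$ are $(0)$ and
$P$, and $D$ fixes them. Therefore Lemma~\ref{step} and induction give the
following.

\begin{corollary}\label{pos}
If $g$ satisfies $(*_1),\dots,(*_k)$, then $\init_{\drl}(gD(I))=I$ for
every $I\in\cS_e$ generated in $R_k$. In particular, $gD$ is in good
position for generic $g$.
\end{corollary}

\section{$\sigma$-Stable Ideals}

\begin{definition}
Let $\sigma$ be a term ordering. For power products $u,v$ of the same
degree $d$, we write $u\preceq_\sigma v$ if $u[r]\le_\sigma v[r]$ for
$r=1,\dots,d$. A monomial ideal $I$ is {\bf $\sigma$-stable} if $u\in I$
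and $u\preceq_\sigma v$ imply $v\in I$. We denote by $\Stable_\sigma(u)$
the ideal generated by $\{v\mid u\preceq_\sigma v\}$.
\end{definition}

If $\sigma$ is represented by a weight vector, the partial order
$\preceq_\sigma$ is weak majorization of the weights of the factors. The
next lemma is the familiar description of weak majorization by truncations.
Let $\tau_k$ be the substitution which fixes $x_1,\dots,x_k$ and sends
$x_{k+1},\dots,x_n$ to $x_k$.

\begin{lemma}\label{tau}
We have $u\preceq_\sigma v$ if and only if $\tau_k(u)\le_\sigma\tau_k(v)$
for $k=1,\dots,n$.
\end{lemma}

\begin{proof}
The map $\tau_k$ replaces each factor $x_i$ by the bigger of $x_i$ and
$x_k$. So for $w$ of degree $d$ and $0\le r\le d$ we have
$w[r]\,x_k^{d-r}\le_\sigma\tau_k(w)$. Equality holds if the first $r$
factors of $w$ have index at most $k$ and the others have index at
least~$k$. If $u\preceq_\sigma v$, then for a suitable $r$
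$$\tau_k(u)=u[r]\,x_k^{d-r}\le_\sigma v[r]\,x_k^{d-r}\le_\sigma\tau_k(v).$$
Conversely, given $r$, let $x_k$ be the $r$-th factor of $v$. Then
$$u[r]\,x_k^{d-r}\le_\sigma\tau_k(u)\le_\sigma\tau_k(v)=v[r]\,x_k^{d-r},$$
and we cancel $x_k^{d-r}$.
\end{proof}

\begin{proposition}\label{props}
Let $I$ be a monomial ideal.
\begin{enumerate}
\item If $I$ is $\sigma$-stable, then it is strongly stable.
\item The ideal $I$ is $\sigma$-stable if it contains $\Stable_\sigma(u)$
for each of its minimal generators $u$. In particular, $\Stable_\sigma(u)$
is $\sigma$-stable.
\item If $I$ is $\sigma$-stable, so is $I:x_k^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
An elementary move does not decrease any $\tau_k$, so it goes up in
$\preceq_\sigma$. This proves a), and shows that the ideal in b) is
strongly stable. To finish b), let $w\in I$ and $w\preceq_\sigma v$. Some
$w[r]$ is a minimal generator of $I$, and $w[r]\preceq_\sigma v[r]$. Hence
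$v[r]\in I$ and $v\in I$. Finally, the maps $\tau_j$ are multiplicative, so
$u\preceq_\sigma v$ implies $tu\preceq_\sigma tv$ for every power product
$t$. This gives c).
\end{proof}

\begin{example}\label{extremes}{\bf (The Two Extremes)}\\
Let $u=x_{i_1}\cdots x_{i_d}$ and $v=x_{j_1}\cdots x_{j_d}$ be distinct,
with weakly increasing indices. The inequality $u[r]\le_{\drl}v[r]$ forces
$j_r\le i_r$. So the $\drl$-stable ideals are exactly the strongly stable
ones.

On the other hand, $u$ is lexicographically smaller than $v$ if and only if
$j_r<i_r$ at the first place where they differ. The weak inequality passes
to prefixes, so the {\tt DegLex}-stable ideals are exactly the lex-segment
ideals. Looking at the prefixes which end at that place, we also see that
$u\preceq_\sigma v$ always implies that $u$ is lexicographically smaller
than $v$. Hence lex-segment ideals are $\sigma$-stable for every~$\sigma$.
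\end{example}

\begin{example}\label{powers}
If $\sigma\ne\drl$, then some ideal $(x_1,\dots,x_k)^d$ with $k<n$ is not
$\sigma$-stable. To see this we argue as in \cite[Lemma 4.2]{L}. There are
coprime power products $u,v$ of the same degree $d$ with $u<_\sigma v$ and
$u>_{\drl}v$. If $x_k$ is the last factor of $u$, then $v$ involves a
later indeterminate, and
$x_k^d\le_\sigma u<_\sigma v\le_\sigma x_1^{d-1}x_{k+1}$. It follows that
$x_k^d\preceq_\sigma x_1^{d-1}x_{k+1}$.
\end{example}

\section{Gin, Distractions and Shifting}

In this section $\sigma$ is any term ordering and $D$ is a distraction
operator on $\cS_e$. We begin with the sufficiency of $\sigma$-stability.

\begin{proposition}\label{suff}
If $D$ is in good position and $I\in\cS_e$ is $\sigma$-stable, then
$\init_\sigma(D(I))=I$.
\end{proposition}

\begin{proof}
Let $u$ be a minimal generator of $I$, of degree $d$. For $k=1,\dots,n$,
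let $S_k$ be the ideal generated by the power products $v$ of degree $d$
with $\tau_k(v)\ge_\sigma\tau_k(u)$. It is strongly stable, and so
$E_k=S_k:x_k^\infty$ belongs to $\cS_e$.

\claim{1} A power product $w$ of degree $c\le d$ lies in $E_k$ if and only
if $\tau_k(w)\,x_k^{d-c}\ge_\sigma\tau_k(u)$.

\pclaim{1} The inequality says that $wx_k^{d-c}\in S_k$, which implies
$w\in E_k$. Conversely, if $w\in E_k$, then $\tau_k(w)x_k^{d-c}\in E_k$ by
strong stability. By Lemma~\ref{ss}.c this power product lies in $S_k$.
Since it is fixed by $\tau_k$, the inequality follows.

\claim{2} We have $\init_\sigma(D(E_k))=E_k$.

\pclaim{2} Let $t$ be a minimal generator of $E_k$. It lies in $R_{k-1}$
and has degree at most $d$. If $w>_\sigma t$ has the same degree, then
$\tau_k(w)\ge_\sigma w>_\sigma t=\tau_k(t)$, so $w\in E_k$ by Claim~1.
Since $\init_{\drl}(D(E_k))=E_k$, there is a form $f\in D(E_k)$ such that
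$f-t$ is supported outside $E_k$. By what we have just seen,
$\init_\sigma(f)=t$. Thus $E_k\subseteq\init_\sigma(D(E_k))$, and the
Hilbert functions agree.

\medskip
Now let $B=\Stable_\sigma(u)$. By Lemma~\ref{tau} and Claim~1 we have
$B_d=\bigcap_k(E_k)_d$, and so $B\subseteq E_k$ for all $k$. Claim~2 gives
$\init_\sigma(D(B))_d\subseteq B_d$, and these spaces have the same
dimension. As $B\subseteq I$, we obtain $u\in\init_\sigma(D(I))$. This holds
for every minimal generator, and a last comparison of Hilbert functions
ends the proof.
\end{proof}

We turn to necessity. Let $u$ be a power product of degree $d$, where
$1\le d\le e$, and let $B=\Stable_\sigma(u)$. For generic $g$ we now know
that $\init_\sigma(gD(B))=B$. Since $u$ is the $\sigma$-smallest power
product in $B_d$, there is a {\it unique}\/ monic form $h_g\in gD(B)$ with
$\init_\sigma(h_g)=u$. The next result says that, as $g$ varies, the forms
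$g^{-1}(h_g)$ cut out the zero set of the whole ideal $D(B)$.

\begin{proposition}\label{key}{\bf (Moving the Coordinates Through a Point)}\\
Assume that $K$ is algebraically closed, and let $p\in K^n$ be a point which
is not a zero of $D(B)$. Then $g^{-1}(h_g)$ does not vanish at $p$ for
generic $g$.
\end{proposition}

\begin{proof}
Note that $p\ne0$. As before let $\ell_i=g^{-1}(x_i)$, and put
$p_g=(\ell_1(p),\dots,\ell_n(p))$. The value of $g^{-1}(f)$ at $p$ is then
$f(p_g)$. For $1\le k\le n$ let
$$G_k=\{g\in\GL(n,K)\mid \ell_{k+1}(p)=\dots=\ell_n(p)=0\}.$$
The map $g\mapsto(\ell_1,\dots,\ell_n)$ identifies $G_k$ with a non-empty
open subset of a vector space, so $G_k$ is irreducible. We have
$G_1\subseteq\dots\subseteq G_n=\GL(n,K)$.

Write $u=x_1^{a_1}\cdots x_n^{a_n}$ and $u_k=x_1^{a_1}\cdots x_k^{a_k}$.
Put $C_n=B$, and $C_k=B:x_{k+1}^\infty$ for $0\le k<n$. By Lemma~\ref{ss}.b
and Proposition~\ref{props}, the ideal $C_k$ belongs to $\cS_e$, is
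$\sigma$-stable, is generated in $R_k$ and contains $u_k$. Moreover
$$B=C_n\subseteq C_{n-1}\subseteq\dots\subseteq C_0=P.$$
Apply Lemma~\ref{semi} to the family $gD(C_k)$ and the ideal $C_k$. Call
$\Omega_k\subseteq\GL(n,K)$ the resulting open set, and
$h_{k,g}\in gD(C_k)$ the form attached to $u_k$. By Corollary~\ref{pos} and
Proposition~\ref{suff}, part b) of that lemma applies. So
$$\init_\sigma(gD(C_k))=C_k \quad\hbox{and}\quad \init_\sigma(h_{k,g})=u_k
\qquad\hbox{for every } g\in\Omega_k.$$
In particular $h_{0,g}=1$ and $h_{n,g}=h_g$.

\claim{1} For $1\le k\le n$, the open set $\Omega_{k-1}\cap\Omega_k$ meets
$G_k$.

\pclaim{1} Take $g$ satisfying $(*_1),\dots,(*_{k-1})$. We may replace
$\ell_k,\dots,\ell_n$ by another basis of their span whose last $n-k$
members vanish at $p$. This does not change the span of
$\ell_{j+1},\dots,\ell_n$ for $j<k$. Hence $(*_1),\dots,(*_{k-1})$ hold on
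a non-empty open subset of $G_k$.

Next we show that $\ell_{k+1},\dots,\ell_n$ is regular on $P/D(C_k)$ for
some $g\in G_k$. We may assume that $C_k\ne P$. Let $\mathfrak q$ be the
ideal generated by the linear forms which vanish at $p$. Since
$D(B)\subseteq D(C_k)$, the only prime containing $\mathfrak q+D(C_k)$ is
$(x_1,\dots,x_n)$. So no associated prime of a graded quotient of
$P/D(C_k)$ of positive depth contains $\mathfrak q$. As
$\depth(P/D(C_k))\ge n-k$, we can choose successively $n-k$ linear forms in
$\mathfrak q$ which are a regular sequence, and complete them to a basis of
$P_1$.

Since $G_k$ is irreducible, some $g\in G_k$ satisfies both open conditions.
For such $g$, Corollary~\ref{pos} and Lemma~\ref{step} give
$\init_{\drl}(gD(C_{k-1}))=C_{k-1}$ and $\init_{\drl}(gD(C_k))=C_k$.
Therefore $g\in\Omega_{k-1}\cap\Omega_k$.

\claim{2} For $g\in\Omega_{k-1}\cap\Omega_k$ we have
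$$h_{k,g}\equiv x_k^{a_k}\,h_{k-1,g}\pmod{(x_{k+1},\dots,x_n)}.$$

\pclaim{2} Both sides are monic forms in $J=gD(C_{k-1})$ with leading term
$u_k$. Let $F\in R_k$ be obtained by setting $x_{k+1}=\dots=x_n=0$ in their
difference, and let $c=\deg(u_k)$. Every power product $w$ in the support of
$F$ has degree $c$ and satisfies $w<_\sigma u_k$. If $w$ were in
$C_{k-1}=B:x_k^\infty$, then $wx_k^{d-c}\in B$ by Lemma~\ref{ss}.c, and
Lemma~\ref{tau} would give the contradiction
$$wx_k^{d-c}=\tau_k(wx_k^{d-c})\ge_\sigma\tau_k(u)=u_kx_k^{d-c}.$$
So $F$ is a combination of power products of $R_k$ outside $C_{k-1}$. Since
$\init_\sigma(J)=C_{k-1}$ is generated in $R_k$, these power products are a
basis of $P/J$ as a module over $K[x_{k+1},\dots,x_n]$. Hence they are
linearly independent modulo $J+(x_{k+1},\dots,x_n)$. This ideal contains
$F$, so $F=0$.

\claim{3} For $1\le k\le n$ and generic $g\in G_k$ we have
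$h_{k,g}(p_g)\ne0$.

\pclaim{3} The function $g\mapsto h_{k-1,g}(p_g)$ is regular on
$\Omega_{k-1}$, and it is not identically zero on $\Omega_{k-1}\cap G_k$.
For $k=1$ this is clear, and for $k>1$ it follows by induction, because
$G_{k-1}\subseteq G_k$. The function $\ell_k(p)$ is not identically zero on
$G_k$ either. For $g\in G_k$ the last $n-k$ coordinates of $p_g$ vanish. So
by Claims 1 and 2, a generic $g\in G_k$ satisfies
$$h_{k,g}(p_g)=\ell_k(p)^{a_k}\,h_{k-1,g}(p_g)\ne0.$$

The case $k=n$ of Claim 3 is the assertion of the proposition.
\end{proof}

\begin{definition}
A homogeneous ideal $J$ is {\bf radical in degree} $d$ if $J_d=Q_d$ for
some homogeneous radical ideal $Q$, possibly $Q=P$.
\end{definition}

\begin{theorem}\label{main}{\bf (Main Theorem)}\\
Let $\sigma$ be a term ordering, let $D$ be a distraction operator on
$\cS_e$, and let $I\in\cS_e$.
\begin{enumerate}
\item If $I$ is $\sigma$-stable, then $\gin_\sigma(D(I))=I$.
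\item Assume that $D(I)$ is radical, or merely radical in the degrees of
the minimal generators of $I$. Then
$$\gin_\sigma(D(I))=I \quad\hbox{if and only if}\quad
I \hbox{ is $\sigma$-stable.}$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part a) follows from Corollary~\ref{pos} and Proposition~\ref{suff}.

For b), suppose that $\gin_\sigma(D(I))=I\ne P$. Let $u$ be a minimal
generator of $I$, of degree $d$, and let $B=\Stable_\sigma(u)$. We first
prove that
$$D(B)\subseteq\sqrt{\big(D(I)_d\big)}.\eqno{(1)}$$
For this we may extend scalars and assume that $K$ is algebraically closed,
since Hilbert functions, depth and generic initial ideals do not change.

Let $A\in\cS_e$ be the ideal generated by $I_d\cap B_d$. For generic $g$,
the assumption and part a) give $\init_\sigma(gD(A))\subseteq I\cap B$. In
degree $d$ both sides have the same dimension, so they agree. Hence $gD(A)$
contains a monic form with leading term $u$. This form lies in $gD(B)$, so
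it is $h_g$. It also lies in $gD(I)$, and therefore
$g^{-1}(h_g)\in D(I)_d$ for generic $g$. By Proposition~\ref{key}, every
common zero of $D(I)_d$ is a zero of $D(B)$. The Nullstellensatz gives (1).

Back over the original field, let $Q$ be a radical ideal with
$Q_d=D(I)_d$. By (1) we have $D(B)\subseteq Q$, hence
$D(B)_d\subseteq D(I)_d$. Taking $\gin_\sigma$ we get $B_d\subseteq I_d$,
that is, $B\subseteq I$. So $I$ is $\sigma$-stable by
Proposition~\ref{props}.b.
\end{proof}

The assumption in b) cannot be dropped, because the identity is a
distraction operator and $\gin_\sigma(I)=I$ for all strongly stable $I$.
For distractions we now obtain a statement with no assumption on the
monomial ideal or on the ordering.

\begin{theorem}\label{distr}{\bf (Gin and Distractions)}\\
Let $\sigma$ be a term ordering, let $I$ be a monomial ideal generated in
degrees at most $e$, and let $N>e$. The following conditions are
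equivalent.
\begin{enumerate}
\item The ideal $I$ is $\sigma$-stable.
\item We have $\init_\sigma(D_{\cL}(I))=I$ for every sufficiently generic
distraction matrix $\cL$.
\item We have $\gin_\sigma(D_{\cL}(I))=I$ for every distraction matrix
$\cL$.
\item We have $\gin_\sigma(D_{\cL}(I))=I$ for a generic $N$-distraction
matrix $\cL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{bcr}.d and~\ref{suff} show that a) implies b).
Proposition~\ref{bcr}.b shows that b) implies c), and d) is a special case
of c).

Assume d). We first show that $I$ is strongly stable, which is not
automatic in positive characteristic. Let $u$ be a minimal generator, let
$x_j$ occur in $u$ with exponent $a>0$, and let $i<j$. Define an
$N$-distraction matrix $\cL'$ by $L'_{ja}=x_j+x_i$, and $L'_{kb}=x_k$ in all
other positions. Then $D_{\cL'}$ sends a power product $w$ either to $w$ or
to $w+wx_i/x_j$. So $D_{\cL'}$ followed by the projection onto $I_d$ is a
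unitriangular endomorphism of $I_d$, for every $d$. It follows that the
power products outside $I$ are a basis of $P/D_{\cL'}(I)$. By d) and
Proposition~\ref{bcr}.b, the equality $\init_\sigma(D_{\cL}(I))=I$ holds on
a dense set of $N$-distraction matrices. By Lemma~\ref{semi}.b it holds for
$\cL'$. Hence $ux_i/x_j=\init_\sigma(D_{\cL'}(u))$ lies in $I$.

Now let $d\le e$ and $I'=I_{\le d}:x_n^\infty$. By Lemma~\ref{ss}.c we have
$I'_d=I_d$, so $D_{\cL}(I)_d=D_{\cL}(I')_d$. Either $I'=P$ or
$\depth(P/I')>0$, and in both cases $D_{\cL}(I')$ is radical for generic
$\cL$. Thus $D_{\cL}(I)$ is radical in every degree $d\le e$, and
Theorem~\ref{main}.b gives a).
\end{proof}

Together with Examples~\ref{extremes} and~\ref{powers}, this yields the
following.

\begin{corollary}
The ordering {\tt DegRevLex} is the only one for which
$\gin_\sigma(D_{\cL}(I))=I$ holds for all $\cL$ and all strongly stable
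$I$. The lex-segment ideals are the only monomial ideals for which it holds
for all $\cL$ and all $\sigma$.
\end{corollary}

\begin{example}
We return to \cite[Example 1.14]{BCR}. There $P=\mathbb Q[x,y,z,w]$ and
$I=(x^5,x^4y,x^4z,x^3y^2,x^2y^3)$, and $\sigma$ restricts to {\tt DegLex}
on $\mathbb Q[x,y,z]$. We have $x^2y^3\preceq_\sigma x^3yz$ and
$x^3yz\notin I$. So $I$ is not $\sigma$-stable, and
$\gin_\sigma(D_{\cL}(I))\ne I$ whenever $D_{\cL}(I)$ is radical. This
includes the classic distraction, for which the inequality had been
observed with a random change of coordinates.
\end{example}

Next we pass to the setting of \cite{M}. Let $\alpha$ be a map from the
power products of $K[x_1,x_2,\dots]$ to themselves, and let $\alpha(I)$ be
generated by the images of the minimal generators of $I$. One calls
$\alpha$ a {\bf stable operator} if it preserves inclusions and graded
Betti numbers of finitely generated strongly stable ideals.

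\begin{theorem}\label{stableop}{\bf (Gin and Stable Operators)}\\
Let $\alpha$ be a stable operator and $I$ a strongly stable ideal. Assume
that $I$ and $\alpha(I)$ are generated in $P$, and regard them as ideals of
$P$. If $I$ is $\sigma$-stable, then $\gin_\sigma(\alpha(I))=I$. The
converse holds if $\alpha(I)$ is squarefree.
\end{theorem}

\begin{proof}
Choose $e$ with $I\in\cS_e$, and $m\ge n$ such that $\alpha(I')$ is
generated in $R=K[x_1,\dots,x_m]$ for all $I'\in\cS_e$. Each
$R/\alpha(I')$ has projective dimension at most $n$, hence depth at least
$m-n$. For generic $\lambda_{n+1},\dots,\lambda_m\in P_1$, the forms
$x_j-\lambda_j$ span a generic subspace of dimension $m-n$, so they are a
regular sequence on all these modules. Let $\pi:R\to P$ fix $P$ and send
$x_j$ to $\lambda_j$ for $j>n$. Then $D(I')=\pi(\alpha(I'))$ has the graded
Betti numbers of $I'$. So $D$ is a distraction operator, and
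$D(I)=\alpha(I)$. Now apply Theorem~\ref{main}.
\end{proof}

The squarefree operator, given for $i_1\le\dots\le i_d$ by
$$\Phi(x_{i_1}x_{i_2}\cdots x_{i_d})=x_{i_1}x_{i_2+1}\cdots x_{i_d+d-1},$$
is a stable operator \cite[Proposition 1.9]{M}. It induces a bijection
between strongly stable and squarefree strongly stable ideals, and the
latter are the Stanley--Reisner ideals $I_\Gamma$ of shifted complexes
$\Gamma$ (see \cite{AHH,BNT}). In characteristic zero, {\bf symmetric
shifting with respect to} $\sigma$ replaces $I_\Gamma$ by
$\Phi(\gin_\sigma(I_\Gamma))$.

\begin{corollary}\label{shift}{\bf (Gin and Shifted Complexes)}\\
Let ${\rm char}(K)=0$, let $\Gamma$ be a shifted complex on
$\{1,\dots,n\}$, and let $I\subseteq P$ be the strongly stable ideal with
$\Phi(I)=I_\Gamma$. Then $\Gamma$ is fixed by symmetric shifting with
respect to $\sigma$ if and only if $I$ is $\sigma$-stable.
\end{corollary}

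\begin{proof}
In characteristic zero $\gin_\sigma(I_\Gamma)$ is strongly stable. So
$\Gamma$ is fixed exactly when $\gin_\sigma(\Phi(I))=I$, and
Theorem~\ref{stableop} applies.
\end{proof}

\section{Gin and Polarizations}

So far $D(I)$ was one member of a compatible family of ideals. A
{\bf polarization} of $I$, in the general sense of \cite{AFL}, is just a
squarefree monomial ideal which reduces to $I$ modulo a regular sequence of
differences of indeterminates. No family is given. For {\tt DegRevLex},
however, the ideals needed in Murai's induction can be constructed by
localization.

\begin{theorem}\label{polar}{\bf (Gin and Products of Linear Forms)}\\
Let $J\subseteq P$ be generated by products of linear forms, and let $I$ be
a strongly stable ideal generated in $R_r$. Assume that
$\mathbf y=x_{r+1},\dots,x_n$ is regular on $P/J$ and that
$J+(\mathbf y)=I+(\mathbf y)$. Then $\gin_{\drl}(J)=I$.
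\end{theorem}

\begin{proof}
The ideals $J$ and $I$ have the same graded Betti numbers. We use induction
on the least $k\le r$ such that $I$ is generated in $R_k$, the case $k=0$
being trivial. Since $\depth(P/J)\ge n-k$, the ideal $\gin_{\drl}(J)$ is
generated in $R_k$. Let $w$ be one of its minimal generators, of degree $d$.
In view of the Hilbert functions, it suffices to prove that $w\in I$.

\claim{1} The pair $J_{\le d}$, $I_{\le d}$ satisfies the assumptions of
the theorem.

\pclaim{1} Only the regularity of $\mathbf y$ needs a proof. Lift the
minimal generators $t_i$ of $I$ to forms $f_i\in J$. As $\mathbf y$ is
regular on $P/J$, the $f_i$ generate $J$, and every homogeneous syzygy of
the $t_i$ over $R_r$ lifts to one of the $f_i$. By \cite{EK}, the syzygies
of the $t_i$ of degree at most $d$ are generated in degrees at most $d+1$.
In a lift of such a generator, the coefficient of an $f_i$ of degree greater
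than $d$ is a constant which vanishes modulo $\mathbf y$, so it is zero.
Hence all these syzygies lift to $J_{\le d}$. This means that
$\Tor_1^P(P/J_{\le d},P/(\mathbf y))=0$, so $\mathbf y$ is regular on
$P/J_{\le d}$.

\medskip
Let $\mathfrak p=(x_1,\dots,x_{k-1},\mathbf y)$. Take products of linear
forms which generate $J_{\le d}$, delete their factors outside
$\mathfrak p$, and call $J'$ the ideal generated by what remains. Put
$I'=I_{\le d}:x_k^\infty$.

\claim{2} The pair $J'$, $I'$ satisfies the assumptions of the theorem.

\pclaim{2} We have $J'_{\mathfrak p}=(J_{\le d})_{\mathfrak p}$ and
$I'_{\mathfrak p}=(I_{\le d})_{\mathfrak p}$. So by Claim~1 the regularity
of $\mathbf y$ and the equality $J'+(\mathbf y)=I'+(\mathbf y)$ hold after
localizing at~$\mathfrak p$. The ideals $I'+(\mathbf y)$ and
$J'+(x_{r+1},\dots,x_i)$, for $r\le i\le n$, are generated by forms in the
indeterminates which generate $\mathfrak p$. Their associated primes are
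therefore contained in $\mathfrak p$, and they are contracted from
$P_{\mathfrak p}$. Thus both properties hold in $P$.

\medskip
The ideal $I'$ is generated in $R_{k-1}$, so by induction
$$w\in\gin_{\drl}(J_{\le d})\subseteq\gin_{\drl}(J')=I'.$$
Lemma~\ref{ss}.c gives $w\in I$.
\end{proof}

A linear change of coordinates turns a regular sequence of differences into
the last indeterminates, and we get the following.

\begin{corollary}
If $M$ is any polarization of a strongly stable ideal $I$, then
$\gin_{\drl}(M)$ has the same minimal generators as $I$.
\end{corollary}

It is natural to hope for a common generalization of this corollary and
Theorem~\ref{main}.a, namely that $\gin_\sigma(M)=I$ for every polarization
$M$ of a $\sigma$-stable ideal $I$. This is false.

\begin{example}
Let $n=9$. Let $\sigma$ compare power products first by degree, then by the
weights $(8,7,4,0,-1,-2,-3,-4,-5)$, and then lexicographically. Let
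$$I=(x_1^2,\ x_1x_2^2,\ x_2^4,\ x_2^3x_3,\ x_2^2x_3^2,\ x_1x_2x_3^2,\
x_1x_3^3).$$
The only power products of degree $4$ and weight at least $20$ outside $I$
are $x_2^3x_4$ and $x_2^3x_5$, of weights $21$ and $20$. So for each of the
first six generators, all bigger power products of the same degree lie in
$I$. If $x_1x_3^3\preceq_\sigma v$, then $v$ has weight at least $20$ and is
divisible by $x_1$, so again $v\in I$. Hence $I$ is $\sigma$-stable.

In the nine indeterminates $a_1,a_2,b_1,\dots,b_4,c_1,c_2,c_3$ consider
\begin{align*}
M=(&a_1a_2,\ a_1b_1b_2,\ b_1b_2b_3b_4,\ b_1b_2b_3c_1,\\
&b_1b_2c_1c_2,\ a_2b_1c_1c_2,\ a_2c_1c_2c_3).
\end{align*}
The colon ideals of the preceding generators by each next one are
$$(a_2),\quad (a_1),\quad (a_1,b_4),\quad (a_1,b_3),\quad (a_1,b_2),\quad
(a_1,b_1).$$
For $I$ they are $(x_1)$ twice and $(x_1,x_2)$ four times. So $M$ and $I$
have the same Hilbert series. The substitution $a_i\mapsto x_1$,
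$b_i\mapsto x_2$, $c_i\mapsto x_3$ sends the generators of $M$ to those of
$I$, and the equality of Hilbert series shows that its kernel is generated
by a sequence which is regular modulo $M$. Thus $M$ is a polarization
of~$I$.

Now substitute instead
\begin{gather*}
a_1\mapsto x_1,\qquad a_2\mapsto x_1-x_2,\qquad b_1,b_2,b_3\mapsto x_2,\\
b_4\mapsto x_2-x_4,\qquad c_1,c_2,c_3\mapsto x_3-x_2.
\end{gather*}
Reducing the image of each generator by the previous ones, we see that the
resulting ideal $J$ contains
\begin{gather*}
x_1^2-x_1x_2,\qquad x_1x_2^2,\qquad x_2^4-x_2^3x_4,\qquad
x_2^3x_3-x_2^3x_4,\\
x_2^2x_3^2-x_2^3x_4,\qquad x_1x_2x_3^2,\qquad
x_2^3x_4+x_1x_3^3-x_2x_3^3,
\end{gather*}
where the $\sigma$-leading terms are written first. So $\init_\sigma(J)$
contains the set $T$ of all power products of degree $4$ and weight at least
$21$. Since $T$ consists of the $|T|$ biggest power products of degree $4$,
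this is equivalent to the surjectivity of the projection of $J_4$ onto the
span of $T$. Surjectivity is an open condition on the linear substitution,
so it holds for a generic one. Therefore $\gin_\sigma(M)$ contains
$x_2^3x_4$, and $\gin_\sigma(M)\ne I$.
\end{example}

\end{document}
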